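\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\par\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{The Worst Nash Equilibrium for Identical Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mixed equilibria of the resource assignment game of Koutsoupias and
Papadimitriou. The Fully Mixed Nash Equilibrium Conjecture asserts that the
expected maximum load is largest at the equilibrium in which every task uses
every resource with positive probability. The conjecture is known to fail for
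tasks of different weights. For identical tasks it has, to our knowledge, been
open since 2003. We show that it fails for identical tasks too, already with
eight tasks and two resources of different speeds. If the resources are also
identical, we prove the conjecture for every number $m$ of resources and every
sufficiently large number $n$ of tasks. For all $n$ and $m$ we prove it up to
an additive error of one task. That bound rests on an extension of van der
Waerden's inequality for permanents: among all independent placements with
equal expected loads, the uniform one has the stochastically largest maximum
load.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the game of Koutsoupias and Papadimitriou~\cite{kp}, each of $n$ tasks picks
one of $m$ resources and pays the time that this resource needs to finish all
of its work. The tasks are selfish, and they may randomize. The game was
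introduced in order to ask how bad a Nash equilibrium can be.

Berenbrink, Goldberg, Goldberg and Martin~\cite{bggm} studied this question for
deterministic choices and the utilitarian ($L_1$) social cost. They also
discuss the main structural conjecture about the original ($L_\infty$) social
cost, the expected maximum load. This is the {\em Fully Mixed Nash Equilibrium
Conjecture} of Gairing et al.~\cite{glmms}. It says that if there is an
equilibrium in which every task uses every resource with positive probability,
then no equilibrium has a greater social cost. Fischer and V\"ocking~\cite{fv}
refuted it using tasks of different weights. Their example leaves open the case
of identical tasks, which is the subject of this paper.

The answer depends on the resources. With different speeds the conjecture is
false. With equal speeds it is never wrong by more than one task, and it is
exactly right once the number of tasks is large enough. We do not obtain the
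exact statement for every pair $(n,m)$; see Section~\ref{sec:concl}.

\subsection{The model}\label{sec:model}

There are $n\ge2$ tasks of unit weight and $m\ge2$ resources with delays
$d_1,\ldots,d_m>0$. A {\em profile} $P=(p_1,\ldots,p_n)$ gives each task $i$ a
probability vector $p_i=(p_{i1},\ldots,p_{im})$, and the tasks draw their
resources independently from these vectors. Let $X_\ell$ be the number of tasks
that draw resource~$\ell$. Write $X=(X_1,\ldots,X_m)$ and
$\lambda=\E X=\sum_ip_i$.

If task $i$ uses resource $\ell$, its expected cost is
$d_\ell(1+\lambda_\ell-p_{i\ell})$. The profile is a {\em Nash equilibrium} if
$p_{i\ell}>0$ holds only for resources $\ell$ that minimize this quantity. Its
{\em social cost} is
$$C(P)=\E\max_\ell\, d_\ell X_\ell .$$

A task is {\em fully mixed} if all its probabilities are positive, and a
profile is fully mixed if all its tasks are. There is at most one fully mixed
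equilibrium~\cite{ms}. Indeed, in such an equilibrium we have
$1+\lambda_\ell-p_{i\ell}=c_i/d_\ell$ for all $\ell$, where $c_i$ is the cost
of task~$i$. Summing over $\ell$ determines $c_i$, which is the same for all
tasks. So all tasks use the same vector, and the equations determine it.

When the delays are identical we take them to be $1$. The fully mixed
equilibrium is then the profile $U$ in which every task uses
$u=(1/m,\ldots,1/m)$. We write
$$B(n,m)=C(U)$$
for the expected maximum load when $n$ balls are thrown uniformly into $m$
bins. For a vector $y$ we write $M(y)=\max_\ell y_\ell$, and $e_\ell$ denotes
the $\ell$th unit vector.

\subsection{Results}

\subsubsection*{Section~\ref{sec:diff}: Resources with Different Delays}

Theorem~\ref{thm:counter} refutes the conjecture for identical tasks. It gives
an instance with eight tasks and two resources. It also gives instances with
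two resources and arbitrarily many tasks in which some equilibrium costs at
least $1.04$ times as much as the fully mixed one.

\subsubsection*{Section~\ref{sec:all}: Identical Delays and Any Number of Tasks}

\begin{enumerate}\itemsep0ex
\item (Theorem~\ref{thm:balanced}) If a profile $P$ gives all resources the
same expected load, then for every $k$,
$$\Pr\nolimits_P\bigl(M(X)>k\bigr)\le\Pr\nolimits_U\bigl(M(X)>k\bigr).$$
So the conjecture holds for all such equilibria, and it still holds if the
maximum load is replaced by any increasing function of it.
\item (Theorem~\ref{thm:plusone}) For all $n$ and $m$, every Nash equilibrium
$P$ satisfies
$$C(P)\le B(n,m)+1 .$$
\end{enumerate}

\subsubsection*{Section~\ref{sec:many}: Identical Delays and Many Tasks}

Theorem~\ref{thm:many} proves the conjecture for every $m$ and every
$n\ge n_0(m)$, in a quantitative form. If $r$ tasks of an equilibrium $P$ are
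not fully mixed, then
$$C(P)\le B(n,m)-\gamma_m\,\frac{r}{\sqrt n},$$
where $\gamma_m>0$ depends only on $m$. In this range $U$ is the unique worst
equilibrium, and the coordination ratio is exactly $B(n,m)/\lceil n/m\rceil$.

\subsection{Alternative models and related work}

Fully mixed equilibria were introduced by Mavronicolas and Spirakis~\cite{ms}.
L\"ucking et al.~\cite{lmmrsv} verified the conjecture for identical tasks in
two situations, one with two tasks and one with two identical resources. They
also refuted it for unrelated resources. Feldmann, Mavronicolas and
Pieris~\cite{fmp} proved a version for the square of the maximum load, again
for identical tasks on two identical resources. We know of no earlier proof
that covers all equilibria for some $m\ge3$ and infinitely many $n$.

The earlier bounds for many resources lose a constant factor. Fotakis et
al.~\cite{fkkms} showed that, for identical tasks, the conjecture holds up to a
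factor of $49.02$. For identical tasks on identical resources, a bound of
Gairing et al.~\cite{glmms} gives the factor $2+\epsilon$ when $n=m$ is large.
Theorem~\ref{thm:plusone} replaces these factors by an additive term when the
resources are identical. Theorem~\ref{thm:counter} shows that a factor greater
than $1$ is unavoidable when they are not.

For the utilitarian cost of~\cite{bggm} the corresponding question is easy,
because the fully mixed equilibrium is the worst one for each task
separately~\cite{glmms}. With identical delays, for instance, a task can secure
cost $1+(n-1)/m$ by playing $u$, and this is its cost in $U$. The maximum load
is harder because it depends on the joint distribution of the loads.

Theorem~\ref{thm:balanced} has classical special cases. For $n=m$ and $k=1$ it
says that a doubly stochastic matrix has permanent at least $n!/n^n$. This is
van der Waerden's conjecture, proved by Egorychev~\cite{eg} and
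Falikman~\cite{fa}. Our proof is an application of the capacity method of
Gurvits~\cite{gu} and the Lorentzian polynomials of Br\"and\'en and
Huh~\cite{bh}. What we add is the choice of polynomial and the observation that
symmetry determines its capacity exactly. Section~\ref{sec:many} uses an
interpolation in the style of Slepian's comparison of Gaussian
maxima~\cite{sl}.

\section{Resources with Different Delays}\label{sec:diff}

In the following example two tasks gamble on a slow resource while the others
avoid it. Two tasks then meet on that resource much more often than in the
fully mixed equilibrium.

\begin{theorem}\label{thm:counter}
Let $h\ge3$ be an integer. Consider $n=3h-1$ identical tasks and two resources
with delays $d_1=1$ and $d_2=2h-1$. This instance has a fully mixed equilibrium
$F$ and another equilibrium $P$ with the following properties. For $h=3$ we
have $C(P)>C(F)$, and
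$$\lim_{h\to\infty}\frac{C(P)}{C(F)}=\frac{13}{4+14e^{-1/2}}>1.04 .$$
\end{theorem}

\begin{proof}
Suppose that the other tasks put an expected load of $1/2$ on resource~$2$.
Then a task expects to pay $n-\frac12$ on resource~$1$ and
$\frac32d_2=n-\frac12$ on resource~$2$, so it is indifferent. Hence the profile
$F$ in which each task uses resource~$2$ with probability $1/(2(n-1))$ is an
equilibrium.

In $P$, two tasks choose between the resources by fair coins and the remaining
tasks use resource~$1$. The first two are indifferent, as above. Each remaining
task pays $n-1=3h-2$, and would pay $2d_2=4h-2$ on resource~$2$. So $P$ is an
equilibrium.

If $k$ tasks use resource~$2$, the maximum load is
$$\max\{n-k,\;d_2k\}=d_2k+n\,\one[k=0]+(h-1)\,\one[k=1].$$
Therefore $C(P)=(2h-1)+n/4+(h-1)/2=(13h-7)/4$. For $h=3$ this equals $8$,
whereas
$$C(F)=5\cdot\frac{8}{14}+8\Bigl(\frac{13}{14}\Bigr)^{8}
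 +2\cdot\frac{8}{14}\Bigl(\frac{13}{14}\Bigr)^{7}
 =\frac{20}{7}+\frac{60}{7}\Bigl(\frac{13}{14}\Bigr)^{7}<8,$$
because $(13/14)^7=62748517/105413504<3/5$.

As $h\to\infty$, under $F$ we have $\E k\to1/2$, $\Pr(k=0)\to e^{-1/2}$ and
$\Pr(k=1)\to e^{-1/2}/2$. Thus $C(F)/h\to1+\frac72e^{-1/2}$, while
$C(P)/h\to13/4$.
\end{proof}

\noindent{\bf Remark:\quad}
The two social costs rank these equilibria in opposite orders. For $h=3$ the
expected costs of the tasks sum to $60$ in $F$ and to $57$ in $P$.

\section{Identical Delays and Any Number of Tasks}\label{sec:all}

From now on all delays are $1$, so $C(P)=\E M(X)$. Section~\ref{sec:bal} treats
profiles with equal expected loads and makes no use of the equilibrium
condition. Section~\ref{sec:arb} shows that every equilibrium is close to such
a profile.

\subsection{Balanced profiles}\label{sec:bal}

\begin{definition}
A profile is {\em balanced} if $\lambda_\ell=n/m$ for every resource $\ell$.
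\end{definition}

Lorentzian polynomials are a class of homogeneous polynomials with nonnegative
coefficients. We need only the following three facts about them, all
from~\cite[Sections~2 and~3]{bh}. A set $J\subseteq\mathbb N^m$ of vectors with
a common coordinate sum is {\em M-convex} if, whenever $\alpha,\beta\in J$ and
$\alpha_j>\beta_j$, there is an $\ell$ with $\alpha_\ell<\beta_\ell$ and
$\alpha-e_j+e_\ell\in J$. We write $\alpha!=\prod_\ell\alpha_\ell!$.
\begin{enumerate}\itemsep0ex
\item[(L1)] If $J$ is M-convex, then $\sum_{\alpha\in J}x^\alpha/\alpha!$ is
Lorentzian, and so are its positive multiples.
\item[(L2)] If $g$ is Lorentzian, then so are its partial derivatives, and so
is $g(At)$ for every nonnegative matrix~$A$.
\item[(L3)] If $g$ is Lorentzian of degree $d\ge1$, then $g^{1/d}$ is concave
on the nonnegative orthant.
\end{enumerate}

The next lemma is due to Gurvits~\cite{gu}. We repeat his short argument.

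\begin{lemma}\label{lem:gurvits}
Let $g$ be a Lorentzian polynomial of degree $n$ in $n$ variables, and let
$\gamma>0$. If $g(t)\ge\gamma\,t_1\cdots t_n$ for all positive $t$, then the
coefficient of $t_1\cdots t_n$ in $g$ is at least $\gamma\,n!/n^n$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$, fix a positive vector
$t'=(t_1,\ldots,t_{n-1})$ and put $\pi=t_1\cdots t_{n-1}$, $g_0=g(t',0)$ and
$g_1=\partial_ng(t',0)$. We claim that
\begin{equation}\label{eq:step}
g_1\ge\Bigl(\frac{n-1}{n}\Bigr)^{n-1}\gamma\pi .
\end{equation}
If $g_0=0$, this follows from $g(t',s)\ge\gamma\pi s$ by letting $s\to0$.
Otherwise (L3) shows that $g(t',s)^{1/n}$ lies below its tangent at $s=0$, so
$$\gamma\pi s\le g(t',s)\le g_0\Bigl(1+\frac{g_1s}{ng_0}\Bigr)^n
\qquad\text{for all }s>0.$$
This forces $g_1>0$, and the choice $s=ng_0/((n-1)g_1)$ gives~(\ref{eq:step}).

By (L2), $g_1$ is a Lorentzian polynomial of degree $n-1$ in $t'$. By induction
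the required coefficient is at least
$\gamma\,(\frac{n-1}{n})^{n-1}(n-1)!/(n-1)^{n-1}=\gamma\,n!/n^n$.
\end{proof}

\begin{theorem}\label{thm:balanced}
Let $P$ be a balanced profile. For all integers $0\le a\le k$,
$$\Pr\nolimits_P(a\le X_\ell\le k\text{ for all }\ell)\;\ge\;
  \Pr\nolimits_U(a\le X_\ell\le k\text{ for all }\ell).$$
In particular, $M(X)$ is stochastically no larger under $P$ than under $U$, and
$C(P)\le B(n,m)$.
\end{theorem}

\begin{proof}
Let $J$ be the set of integer vectors with coordinate sum $n$ and all entries
in $[a,k]$. We may assume that $J$ is not empty. It is M-convex: if
$\alpha_j>\beta_j$, then some $\ell$ has $\alpha_\ell<\beta_\ell$, and any such
$\ell$ will do. By (L1) and (L2), the polynomials
$$G(x)=\sum_{\alpha\in J}\frac{n!}{\alpha!}\,x^\alpha
\qquad\text{and}\qquad
g(t_1,\ldots,t_n)=G(t_1p_1+\cdots+t_np_n)$$
are Lorentzian. Note that $G(u)=\Pr_U(X\in J)>0$.

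The polynomial $G$ is the sum of $x_{\ell_1}\cdots x_{\ell_n}$ over all
sequences $(\ell_1,\ldots,\ell_n)$ whose load vector lies in $J$. This set of
sequences is closed under reordering. Hence the coefficient of $t_1\cdots t_n$
in $g$ is
\begin{equation}\label{eq:coef}
n!\,\Pr\nolimits_P(X\in J).
\end{equation}

We next bound $g$ from below. Let $\one$ be the all-ones vector. Since $P$ is
balanced, $g(\one)=G(nu)=n^nG(u)$. Since $G$ is symmetric, the entries of
$\nabla G(nu)$ are all equal. Each $p_i$ sums to $1$, so the derivative
$\partial_ig(\one)=\langle p_i,\nabla G(nu)\rangle$ does not depend on $i$. By
Euler's identity these $n$ derivatives sum to $n\,g(\one)$, so each equals
$g(\one)$.

Now write $g(t)/g(\one)=\sum_\beta c_\beta t^\beta$. The coefficients $c_\beta$
are nonnegative and sum to $1$, and we have just shown that
$\sum_\beta c_\beta\beta=\one$. The weighted inequality of arithmetic and
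geometric means gives
$$g(t)\ge g(\one)\prod_\beta\bigl(t^\beta\bigr)^{c_\beta}
      =n^nG(u)\,t_1\cdots t_n .$$
By Lemma~\ref{lem:gurvits}, the coefficient~(\ref{eq:coef}) is at least
$n!\,G(u)$. This proves the inequality. The last sentence of the theorem is the
case $a=0$.
\end{proof}

\subsection{Arbitrary equilibria}\label{sec:arb}

An equilibrium need not be balanced. However, the excess load on any resource
can be charged to a single task.

\begin{lemma}\label{lem:excess}
Let $P$ be a Nash equilibrium. If $p_{i\ell}>0$, then
$p_{i\ell}\ge\lambda_\ell-\min_j\lambda_j$. Consequently
$|\lambda_\ell-n/m|\le1$ for all $\ell$.
\end{lemma}

\begin{proof}
The equilibrium condition gives
$\lambda_\ell-p_{i\ell}\le\lambda_j-p_{ij}\le\lambda_j$ for every $j$. Applying
this to a resource of largest expected load shows that any two expected loads
differ by at most $1$. Their average is $n/m$.
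\end{proof}

\begin{theorem}\label{thm:plusone}
Let $P$ be a Nash equilibrium, and put $\delta_\ell=\max\{\lambda_\ell-n/m,0\}$.
Then for every $k$,
$$\Pr\nolimits_P\bigl(M(X)>k+1\bigr)\le\Pr\nolimits_U\bigl(M(X)>k\bigr),$$
and
$$C(P)\le B(n,m)+\min\Bigl\{1,\sum_\ell\delta_\ell\Bigr\}.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:balanced} we may assume that $P$ is not balanced. Let
$\sigma$ be the distribution on resources that is proportional to the deficits
$\max\{n/m-\lambda_\ell,0\}$. For each $\ell$ with $\delta_\ell>0$, choose one
task $i(\ell)$ that uses $\ell$ with positive probability. By
Lemma~\ref{lem:excess}, $p_{i(\ell),\ell}\ge\delta_\ell$.

Let the tasks draw their resources according to $P$. If task $i(\ell)$ has
drawn $\ell$, then with probability $\delta_\ell/p_{i(\ell),\ell}$ it is {\em
diverted} to a resource drawn from $\sigma$. Each task uses its own random
choices and is diverted at most once. The final positions are therefore
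independent, and they define a profile $Q$. Resource $\ell$ loses expected load
$\delta_\ell$. The total excess equals the total deficit, so every deficit is
filled exactly. Hence $Q$ is balanced.

Let $X'$ be the load vector after the diversions. No resource loses more than
one task, so
$$M(X)\le M(X')+\one[\text{some task is diverted}].$$
The probability of a diversion is at most $\min\{1,\sum_\ell\delta_\ell\}$.
Both claims follow by applying Theorem~\ref{thm:balanced} to $Q$.
\end{proof}

\section{Identical Delays and Many Tasks}\label{sec:many}

In this section we remove the additive error for large $n$. The number $m$ of
resources is fixed, and constants in asymptotic notation may depend on it.

\paragraph{Notation:} For an equilibrium $P$, let $r$ be the number of tasks
that are not fully mixed. Put $v_i=p_i-u$ and $V=\sum_i\|v_i\|_2^2$. The
entries of each $v_i$ sum to zero, and $\sum_iv_i=\lambda-nu$. If task $i$ is
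not fully mixed, then $v_i$ has an entry equal to $-1/m$. Therefore
\begin{equation}\label{eq:V}
V\ge r/m^2 .
\end{equation}

We consider sequences of equilibria with $n\to\infty$, and distinguish two
cases according to whether $r/n$ tends to zero.

\subsection{Equilibria far from the fully mixed one}

\begin{lemma}\label{lem:far}
Suppose that $r/n\to\rho>0$ along a sequence of equilibria. Then, along some
subsequence, $(B(n,m)-C(P))/\sqrt n$ has a positive limit.
\end{lemma}

\begin{proof}
The covariance matrix of $X$ is $\operatorname{diag}(\lambda)-\sum_ip_ip_i\tr$.
By Lemma~\ref{lem:excess}, $\lambda=nu+O(1)$, so this matrix equals
$$nS-\sum_iv_iv_i\tr+O(1),\qquad\text{where }S=\operatorname{diag}(u)-uu\tr .$$
Pass to a subsequence along which $\frac1n\sum_iv_iv_i\tr$ converges to a
matrix $\Gamma$. Both $\Gamma$ and $S-\Gamma$ are positive semidefinite, and
$\Gamma\one=0$. By~(\ref{eq:V}), the trace of $\Gamma$ is at least
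$\rho/m^2>0$.

Let $\xi$ and $\eta$ be independent centered Gaussian vectors with covariances
$S-\Gamma$ and $\Gamma$. By the central limit theorem, $(X-nu)/\sqrt n$
converges in distribution to $\xi$ under $P$, and to $\xi+\eta$ under $U$. Its
second moments are bounded, so the expected maxima converge as well. Since
$\eta$ is symmetric,
$$\frac{B(n,m)-C(P)}{\sqrt n}\;\longrightarrow\;\E M(\xi+\eta)-\E M(\xi)
 =\tfrac12\,\E\bigl[M(\xi+\eta)+M(\xi-\eta)-2M(\xi)\bigr].$$
The expression in brackets is nonnegative because $M$ is convex. It is also at
least $\max_\ell\eta_\ell-\min_\ell\eta_\ell-4\|\xi\|_\infty$. Now $\eta$ is a
nonzero Gaussian vector with coordinate sum zero, so
$\max_\ell\eta_\ell-\min_\ell\eta_\ell$ is unbounded, and it is independent of
$\xi$. The bracket is thus positive with positive probability.
\end{proof}

\subsection{Equilibria close to the fully mixed one}

When $r$ is small, $B(n,m)-C(P)$ is too small for the central limit theorem to
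detect. We compute it by interpolation instead. The first lemma shows that the
fully mixed tasks almost cancel the imbalance caused by the others.

\begin{lemma}\label{lem:close}
Let $P$ be an equilibrium with $n-r\ge2$. All fully mixed tasks use the same
vector $q$, and
$$\|q-u\|_1=\|\lambda-nu\|_1\le\frac{2r}{n-r-1},
\qquad \sum_i\|v_i\|_1\le6r .$$
\end{lemma}

\begin{proof}
If task $i$ is fully mixed, then the entries of $\lambda-p_i$ are all equal,
and they sum to $n-1$. So $p_i=q:=\lambda-(n-1)u$, that is, $q-u=\lambda-nu$.
Let $D$ be the set of the other $r$ tasks. Then
$$q-u=\sum_iv_i=(n-r)(q-u)+\sum_{i\in D}v_i .$$
As $\|v_i\|_1\le2$, this gives the first bound. It follows that
$\sum_i\|v_i\|_1\le2r+2r(n-r)/(n-r-1)\le6r$.
\end{proof}

For $t\in[0,1]$, let $P(t)$ be the profile in which task $i$ uses
$p_i(t)=u+tv_i$, and put $\phi(t)=C(P(t))$. Thus $\phi(0)=B(n,m)$ and
$\phi(1)=C(P)$. For an integer vector $y$, let $K(y)$ be the matrix of second
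differences
$$K(y)_{j\ell}=M(y+e_j+e_\ell)-M(y+e_j)-M(y+e_\ell)+M(y).$$
Checking cases shows that
\begin{equation}\label{eq:K}
K(y)_{jj}=\one[\,y_j=M(y)-1\,],\qquad
K(y)_{j\ell}=-\one[\,y_j=y_\ell=M(y)\,]\quad(j\ne\ell).
\end{equation}
Let $Y^i$ be the load vector of the tasks other than $i$ under $P(t)$, and put
$K^i(t)=\E K(Y^i)$.

\begin{lemma}\label{lem:deriv}
For each $t$ there is a vector $z\in[0,1]^m$ such that
$$\phi'(t)=\langle\lambda-nu,\,z\rangle-\sum_iv_i\tr K^i(t)\,p_i(t).$$
\end{lemma}

\begin{proof}
All expectations are taken under $P(t)$. The social cost is linear in the
vector of each task, so
$$\phi'(t)=\sum_i\sum_jv_{ij}\,\E M(Y^i+e_j).$$
Put $z_j=\E[M(X+e_j)-M(X)]\in[0,1]$. Conditioning on the choice of task $i$
gives
$$z_j=\E M(Y^i+e_j)+\bigl(K^i(t)\,p_i(t)\bigr)_j-\E M(Y^i).$$
Multiply by $v_{ij}$ and sum over $j$ and $i$. The last term disappears because
$\sum_jv_{ij}=0$, and $\sum_iv_i=\lambda-nu$.
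\end{proof}

Let $Y^0$ be the load vector of $n-1$ uniform tasks, and put $K^0=\E K(Y^0)$.
By symmetry, the diagonal entries of $K^0$ have a common value $c\ge0$ and the
other entries have a common value $-a\le0$.

\begin{lemma}\label{lem:local}
There is a constant $\kappa>0$ such that $c+a\ge\kappa/\sqrt n$ for large $n$.
If $r/n\to0$ along a sequence of equilibria, then
$K^i(t)=K^0+o(n^{-1/2})$ entrywise, uniformly in $i$ and $t$.
\end{lemma}

\begin{proof}
We use the local limit theorem for the multinomial distribution, which follows
from Stirling's formula. Let $W$ be multinomial with $n'$ trials and
probability vector $q'$, where $n'/n\to1$ and $q'\to u$. Then all point
probabilities of $W$ are $O(n^{-(m-1)/2})$. Moreover, uniformly over integer
vectors $y$ with coordinate sum $n'$ and $\|y-\E W\|_\infty=O(\sqrt n)$,
\begin{equation}\label{eq:llt}
n^{(m-1)/2}\Pr(W=y)=\psi\Bigl(\frac{y-\E W}{\sqrt n}\Bigr)+o(1),
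\qquad
\psi(x)=\frac{m^{m/2}}{(2\pi)^{(m-1)/2}}\,e^{-m\|x\|_2^2/2}.
\end{equation}

For the first claim, choose any integers $y_3,\ldots,y_m$ in
$[n/m-\sqrt n,\,n/m-1]$. Complete them to a vector with coordinate sum $n-1$
and $y_2-y_1\in\{0,1\}$. Then $y_2\ge n/m-1/2$, so $y_2=M(y)$. By~(\ref{eq:K}),
$\Pr(Y^0=y)$ is counted in $a$ if $y_1=y_2$, and in $c$ otherwise. There are at
least $(\sqrt n-2)^{m-2}$ such vectors, and by~(\ref{eq:llt}) each has
probability $\Omega(n^{-(m-1)/2})$. Hence $c+a=\Omega(n^{-1/2})$.

For the second claim, let $i$ and $t$ vary arbitrarily along the sequence, and
write $Y=Y^i$. By Lemma~\ref{lem:excess}, $\E Y=nu+O(1)$. By
Lemma~\ref{lem:close}, all but at most $r$ of the tasks counted in $Y$ use a
common vector $q'=u+t(q-u)$, and $q'\to u$. Let $\cal T$ be the set of integer
vectors with coordinate sum $n-1$ in which two coordinates differ by at most
$1$. By~(\ref{eq:K}), $K(y)=0$ for load vectors outside $\cal T$, and the
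entries of $K(y)$ lie in $[-1,1]$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{y\in\cal T}\bigl|\Pr(Y=y)-\Pr(Y^0=y)\bigr|=o(n^{-1/2}).
\end{equation}
Fix $L\ge1$. Call $y$ {\em central} if $\|y-nu\|_\infty\le L\sqrt n$.

\medskip\noindent{\bf Central vectors:\quad}
Write $Y=W+Z$, where $W$ counts the tasks that are fully mixed in $P$ and $Z$
counts the others. These two vectors are independent, and
$\E\|Z-\E Z\|_2^2\le r=o(n)$. So, with probability $1-o(1)$,
$$y-Z-\E W=(y-nu)+(nu-\E Y)-(Z-\E Z)=(y-nu)+o(\sqrt n).$$
Condition on $Z$. Use~(\ref{eq:llt}) on this event, and the bound on point
probabilities otherwise. Uniformly over central $y$, we obtain
$$n^{(m-1)/2}\Pr(Y=y)=\psi\bigl((y-nu)/\sqrt n\bigr)+o(1).$$
The same holds for $Y^0$. There are $O((L\sqrt n)^{m-2})$ central vectors in
$\cal T$, since $m-2$ coordinates determine the two close ones up to a bounded
number of choices. For fixed $L$, these vectors contribute $o(n^{-1/2})$
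to~(\ref{eq:goal}).

\medskip\noindent{\bf Other vectors:\quad}
Split the $n-1$ tasks into two groups, each containing at least $n/3$ tasks
that use $q'$. Fix a group and two resources $j\ne\ell$. By Chebyshev's
inequality, with probability $1-O(1/n)$ at least $n/(3m)$ of the group's tasks
that use $q'$ draw $j$ or $\ell$. Given which tasks these are, their split
between $j$ and $\ell$ is binomial with parameter close to $1/2$, so its point
probabilities are $O(n^{-1/2})$. It follows that
$\Pr(Y\in{\cal T})=O(n^{-1/2})$, even after conditioning on all choices of the
other group.

If $Y$ is not central and $n$ is large, then the load vector of one of the two
groups differs from its mean by at least $L\sqrt n/3$ in some coordinate. By
Chebyshev's inequality this has probability $O(L^{-2})$. Hence
$$\Pr(Y\in{\cal T}\text{ and $Y$ is not central})=O(L^{-2}n^{-1/2}),$$
with a constant that does not depend on $L$. The same holds for $Y^0$. Letting
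$n\to\infty$ and then $L\to\infty$ proves~(\ref{eq:goal}).
\end{proof}

\begin{lemma}\label{lem:near}
Suppose that $r\ge1$ and $r/n\to0$ along a sequence of equilibria. Then
$$B(n,m)-C(P)\ge\Bigl(\frac{\kappa}{2m^2}-o(1)\Bigr)\frac{r}{\sqrt n}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:close}, the first term in Lemma~\ref{lem:deriv} is $O(r/n)$.
By Lemma~\ref{lem:local}, replacing each $K^i(t)$ by $K^0$ changes the second
term by at most $o(n^{-1/2})\sum_i\|v_i\|_1$, which is $o(r/\sqrt n)$ by
Lemma~\ref{lem:close}. Since $K^0=(c+a)I-a\one\one\tr$ and $v_i\tr\one=0$, we
have
$$v_i\tr K^0(u+tv_i)=t(c+a)\|v_i\|_2^2 .$$
So $\phi'(t)=-t(c+a)V+o(r/\sqrt n)$, uniformly in $t$. Integrating,
$$B(n,m)-C(P)=\phi(0)-\phi(1)=\tfrac12(c+a)V+o(r/\sqrt n).$$
The result follows from~(\ref{eq:V}) and the first claim of
Lemma~\ref{lem:local}.
\end{proof}

\subsection{The worst equilibrium}

\begin{theorem}\label{thm:many}
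For every $m\ge2$ there are constants $n_0(m)$ and $\gamma_m>0$ with the
following property. Let $P$ be a Nash equilibrium for $n\ge n_0(m)$ identical
tasks on $m$ identical resources, in which $r$ tasks are not fully mixed. Then
$$C(P)\le B(n,m)-\gamma_m\,\frac r{\sqrt n}.$$
In particular, every equilibrium other than $U$ has a strictly smaller social
cost than $U$.
\end{theorem}

\begin{proof}
If $r=0$ then $P=U$, and the inequality is an equality. So if the theorem fails
for some $m$, there is a sequence of equilibria with $n\to\infty$, $r\ge1$ and
$$\limsup\;\frac{\sqrt n}{r}\bigl(B(n,m)-C(P)\bigr)\le0 .$$
Pass to a subsequence along which $r/n$ has a limit $\rho$. If $\rho>0$ we
contradict Lemma~\ref{lem:far}, and if $\rho=0$ we contradict
Lemma~\ref{lem:near}.
\end{proof}

The {\em coordination ratio} is the largest social cost of an equilibrium
divided by the smallest possible maximum load. Here the latter is
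$\lceil n/m\rceil$, so Theorems~\ref{thm:plusone} and~\ref{thm:many} give the
following.

\begin{corollary}
For $n$ identical tasks on $m$ identical resources, the coordination ratio lies
between $B(n,m)/\lceil n/m\rceil$ and $(B(n,m)+1)/\lceil n/m\rceil$. It equals
the lower value whenever $n\ge n_0(m)$.
\end{corollary}

\section{Conclusions}\label{sec:concl}

Together with~\cite{fv}, Theorem~\ref{thm:counter} shows that the Fully Mixed
Nash Equilibrium Conjecture fails if either the weights or the delays are
allowed to differ. When neither differs, the worst equilibrium is described by
the classical experiment of throwing balls into bins. Its cost is always within
one of $B(n,m)$. For each $m$, it equals $B(n,m)$ for all but finitely many
$n$.

One case is not settled here. We have not proved the exact inequality
$C(P)\le B(n,m)$ for equilibria that are not balanced when $n<n_0(m)$, and our
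proof gives no explicit value of $n_0(m)$. For those instances our result is
the additive bound of Theorem~\ref{thm:plusone}. A version of
Theorem~\ref{thm:balanced} that improves with the distance of a profile from
$U$ would be a natural way to close this gap.

\begin{thebibliography}{99}\itemsep0ex

\bibitem{bggm} P.~Berenbrink, L.~A. Goldberg, P.~W. Goldberg and R.~Martin.
Utilitarian resource assignment. {\em Journal of Discrete Algorithms} 4, 2006.
Preprint on arXiv, 2004.

\bibitem{bh} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials.
{\em Annals of Mathematics} 192, 2020.

\bibitem{eg} G.~P. Egorychev. The solution of van der Waerden's problem for
permanents. {\em Advances in Mathematics} 42, 1981.

\bibitem{fa} D.~I. Falikman. Proof of the van der Waerden conjecture regarding
the permanent of a doubly stochastic matrix. {\em Mathematical Notes} 29, 1981.

\bibitem{fmp} R.~Feldmann, M.~Mavronicolas and A.~Pieris. Facets of the fully
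mixed Nash equilibrium conjecture. {\em Theory of Computing Systems} 47, 2010.

\bibitem{fv} S.~Fischer and B.~V\"ocking. On the structure and complexity of
worst-case equilibria. {\em Theoretical Computer Science} 378, 2007.

\bibitem{fkkms} D.~Fotakis, S.~Kontogiannis, E.~Koutsoupias, M.~Mavronicolas
and P.~Spirakis. The structure and complexity of Nash equilibria for a selfish
routing game. In {\em Proc.\ ICALP}, 2002.

\bibitem{glmms} M.~Gairing, T.~L\"ucking, M.~Mavronicolas, B.~Monien and
P.~Spirakis. Structure and complexity of extreme Nash equilibria.
{\em Theoretical Computer Science} 343, 2005. Preliminary version in
{\em Proc.\ ICTCS}, 2003.

\bibitem{gu} L.~Gurvits. On multivariate Newton-like inequalities. In
{\em Advances in Combinatorial Mathematics}, Springer, 2009.

\bibitem{kp} E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. In
{\em Proc.\ STACS}, 1999.

\bibitem{lmmrsv} T.~L\"ucking, M.~Mavronicolas, B.~Monien, M.~Rode, P.~Spirakis
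and I.~Vrto. Which is the worst-case Nash equilibrium? In {\em Proc.\ MFCS},
2003.

\bibitem{ms} M.~Mavronicolas and P.~Spirakis. The price of selfish routing. In
{\em Proc.\ STOC}, 2001.

\bibitem{sl} D.~Slepian. The one-sided barrier problem for Gaussian noise.
{\em Bell System Technical Journal} 41, 1962.

\end{thebibliography}

\end{document}
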